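# The exact growth threshold for the strong Eremenko conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider entire functions with bounded singular set and with $\log\log M(r,f)=O((\log r)^{1+\Theta(\log r)})$. We determine exactly for which $\Theta$ this class contains a counterexample to the strong Eremenko conjecture. We also determine exactly for which $\Theta$ it contains a function whose escaping set contains no arc at all. In particular we prove a conjecture of Brown, and we show that the strong Eremenko conjecture holds under growth conditions weaker than finite order.

## 1. Introduction

Let $\mathcal B$ be the class of transcendental entire functions $f$ whose set $S(f)$ of singular values is bounded. Write $I(f)$ for the escaping set, $J(f)$ for the Julia set and $M(r,f)$ for the maximum modulus. For $f\in\mathcal B$ we have $\emptyset\ne I(f)\subset J(f)$ [E, EL]. We say that $f$ has the *strong Eremenko property* if every point of $I(f)$ is joined to $\infty$ by a curve in $I(f)$.

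Call $\Theta\colon[t_0,\infty)\to(0,1]$, where $t_0\ge10$, *admissible* if $\Theta$ is nonincreasing, $\Theta(t)\to0$, and $\Theta(t)\log t$ is nondecreasing. These are Brown's standing assumptions [Br], slightly weakened. They force $\Theta$ to be continuous. Put
$$\omega(t)=t^{\Theta(t)},\qquad \phi(t)=t\,\omega(t),\qquad E(t)=e^{\phi(t)},\qquad \Lambda_\beta(t)=\Theta(t)(\log t)^{\beta\Theta(\log t)},$$
$$\mathcal B_\Theta=\{f\in\mathcal B:\ \log\log M(r,f)=O(\phi(\log r))\text{ as }r\to\infty\}.$$

### Known results

Rottenfußer, Rückert, Rempe and Schleicher [RRRS] proved the strong Eremenko property for functions of finite order in $\mathcal B$ and for their compositions; see also Barański [Ba]. They also constructed counterexamples in $\mathcal B$ with $\log\log M(r,f)\le(\log r)^{1+o(1)}$.

The slowest known counterexamples are due to Brown. His Theorem 1.1 in [Br] states that if $\Lambda_1\to\infty$, then for some $f\in\mathcal B_\Theta$ the set $I(f)$ contains no curve to $\infty$. His example is $\Theta(t)=(\log\log t)^{-\alpha}$. (The proof uses the stronger hypothesis that $\Lambda_\beta\to\infty$ for some $\beta<1$, which the example satisfies; see Section 6.) Brown conjectured that if $\Lambda_1\to0$, then every $f\in\mathcal B_\Theta$ has the strong Eremenko property.

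Functions in $\mathcal B$ whose Julia set contains no arc appear in [RRRS, Theorem 8.4], [R] and [BeR]. The last of these has lower order $1/2$, but I know of no such example with an upper growth bound of the above kind. Bergweiler and Rempe [BR, §7] ask which growth conditions on $f\in\mathcal B$ ensure the strong Eremenko property, and which ensure that $I(f)$ contains an arc.

### New results

We answer both questions for every admissible $\Theta$.

**Definition.** For $x\ge t_0$ write $x_n=E^n(x)$. Let $W=W_\Theta$ be the set of $x\geq t_0$ for which there is $N$ such that the sequence
$$q_N=1,\qquad q_{n+1}=\exp(x_nq_n)\tag{1}$$
satisfies $q_n\le x_n$ for all $n\ge N$.

**Theorem A.** *Let $\Theta$ be admissible.*

- **(a)** *If $W=\emptyset$, then every $f\in\mathcal B_\Theta$ has the strong Eremenko property.*
- **(b)** *If $W\ne\emptyset$, then for some $f\in\mathcal B_\Theta$ the Julia set, and hence $I(f)$, contains no curve to $\infty$.*
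- **(c)** *If $W$ is not dense in $[t_0,\infty)$, then $I(f)$ contains an arc for every $f\in\mathcal B_\Theta$.*
- **(d)** *If $W$ is dense, then for some $f\in\mathcal B_\Theta$ the Julia set, and hence $I(f)$, contains no arc.*

*The functions in (b) and (d) are of disjoint type.*

In most cases the following test decides which alternative holds.

**Theorem B.** *Let $\Theta$ be admissible.*

- **(i)** *If $\Lambda_1(t)\le\exp((\log\log t)^a)$ for some $a<1$ and all large $t$, then $W=\emptyset$.*
- **(ii)** *If $\liminf_{t\to\infty}\Lambda_\beta(t)>0$ for some $\beta\in(0,1)$, then $W=[t_0,\infty)$.*

Part (i), with Theorem A(a), proves Brown's conjecture. Taking $\Theta(t)=(\log t)^{b-1}$ shows that $f\in\mathcal B$ has the strong Eremenko property whenever
$$\log\log M(r,f)=O\bigl(\log r\cdot\exp((\log\log r)^b)\bigr)\quad\text{for some }b\in(0,1).$$

Part (ii), with Theorem A(d), strengthens Brown's conclusion from "no curve to $\infty$" to "no arc". It applies to $\Theta(t)=(\log\log t)^{-\alpha}$ for $\alpha>0$, and to $\Theta(t)=\exp(-(\log\log t)^b)$ for $0<b<1$.

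Section 6 shows that the condition $\Lambda_1\to\infty$ is neither necessary nor sufficient for a counterexample. In particular, [Br, Theorem 1.1] as printed needs a correction in the borderline case.

The head-start condition and the use of wiggling tracts come from [RRRS]. Speeding up a map by narrowing its tract is Brown's idea of "gates". Reducing the dynamics to an interval map, and inserting folds inductively, follow [R] and [BeR].

## 2. The set $W$

For $\lambda\ge1$ and $t'\ge t\ge t_0$, admissibility gives
$$t\le\phi(t)\le t^2,\qquad \lambda\phi(t)\le\phi(\lambda t)\le\lambda^2\phi(t),\qquad \phi(t')-\phi(t)\ge\omega(t)(t'-t).\tag{2}$$

Let $x<y$ have $E$-orbits $(x_n)$ and $(y_n)$. Then $y_n-x_n\to\infty$. Also $y_{n+1}/x_{n+1}\ge e^{y_n-x_n}$ and $\log y_{n+1}/\log x_{n+1}\ge y_n/x_n$. Hence
$$\log y_n/\log x_n\to\infty.\tag{3}$$

By monotonicity of the recursion (1), $x\in W$ if and only if there are numbers $p_n\ge1$ with
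$$\exp(x_np_n)\le p_{n+1}\le x_{n+1}\quad\text{for all large }n.\tag{4}$$
In particular, $x\in W$ if and only if $E(x)\in W$. If $x\in W$, then taking logarithms in $q_{n+1}\le x_{n+1}$ gives
$$q_n\le\omega(x_n)\qquad(n\ge N).\tag{5}$$
Since $q_n\to\infty$, it follows that $\omega\to\infty$ whenever $W\neq\emptyset$.

**Lemma 1.** *Let $A\ge1$, $y_n\ge t_0$ and $d_n\to\infty$. Suppose that for all large $n$*
$$d_n\le y_n^A,\qquad d_{n+1}\ge y_{n+1}e^{d_n/30},\qquad y_{n+1}\le e^{A\phi(y_n)}.$$
*Then $W\ne\emptyset$. If moreover $y_n=E^n(y_0)$ for all $n$, then $y_0\in W$.*

*Proof.* Put $\varepsilon=1/(60A)$, $p_{n+1}=e^{\varepsilon d_n}$ and $Y_n=2Ay_n$. For large $n$ we have $p_{n+1}\le d_{n+1}^{30\varepsilon}\le y_{n+1}$ and
$$Y_np_n=2Ay_ne^{\varepsilon d_{n-1}}\le\varepsilon y_ne^{d_{n-1}/30}\le\varepsilon d_n.$$
Thus
$$\exp(Y_np_n)\le p_{n+1}\le y_{n+1}.\tag{6}$$
By (4), this proves the last assertion.

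In general, choose $N$ so large that for $n\ge N$ we have (6), $t_0\le p_n\le Y_n$, and
$$E(p_n)\le e^{p_n^2}\le p_{n+1},\qquad E(Y_n)\ge e^{2A\phi(y_n)}\ge Y_{n+1}.$$
Then $E([p_n,Y_n])\supset[p_{n+1},Y_{n+1}]$. By compactness there is $x$ with $E^k(x)\in[p_{N+k},Y_{N+k}]$ for all $k\ge0$. By (6) and (4), $x\in W$. ∎

## 3. Existence of curves

Let $\mathbb H$ be the right half-plane. Suppose that $F\colon T\to\mathbb H$ is a conformal isomorphism and that $\exp$ is injective on $T$. Koebe's theorem gives $|(F^{-1})'(\zeta)|\le4\pi/\operatorname{Re}\zeta$.

The hyperbolic distance $\rho$ between $\zeta,\zeta'\in\mathbb H$ satisfies $2\sinh(\rho/2)=|\zeta-\zeta'|/\sqrt{\operatorname{Re}\zeta\operatorname{Re}\zeta'}$. So, as in [RRRS, Lemma 3.1], for $z,w\in T$,
$$|F(z)-F(w)|\ge2\min\{\operatorname{Re}F(z),\operatorname{Re}F(w)\}\,\sinh\frac{|z-w|}{8\pi}.\tag{7}$$
If the minimum is at least $8\pi$, then $|F(z)-F(w)|\ge2|z-w|$. Note also that $8\pi<30$.

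Now let $f\in\mathcal B_\Theta$. By (2), conjugation by a dilation preserves $\mathcal B_\Theta$. So we may assume that $S(f)\cup\{f(0)\}$ lies in the unit disc.

Let $F\colon\mathcal T\to\mathbb H$ be a $2\pi i$-periodic logarithmic transform of $f$ [EL]. Thus $\mathcal T=\{z:|f(e^z)|>1\}$ and $e^{F(z)}=f(e^z)$. Each component $T$ of $\mathcal T$, called a *tract*, is mapped conformally onto $\mathbb H$, and $\exp$ is injective on $T$.

For $R\geq1$ the set $\mathcal T_R=\{\operatorname{Re}F\ge R\}$ is closed, and $T_R=T\cap\mathcal T_R$ is connected for each tract $T$. The minimum of $\operatorname{Re}z$ on $\mathcal T_R$ tends to $\infty$ with $R$. Fix $R_0,C\ge1$ such that
$$\operatorname{Re}z\ge t_0\quad\text{and}\quad\log\operatorname{Re}F(z)\le C\phi(\operatorname{Re}z)\qquad(z\in\mathcal T_{R_0}).\tag{8}$$

**Lemma 2.** *If $R$ is large, then $|z-w|\le\max\{\operatorname{Re}z,\operatorname{Re}w\}^3$ for every tract $T$ and all $z,w\in T_R$.*

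*Proof.* Let $a\in\mathcal T_{R_0}$ have minimal real part, and let $T^*$ be its tract. For $t\geq0$ put $\gamma(t)=(F|_{T^*})^{-1}(F(a)+t)$. Then $\operatorname{Re}\gamma(t)\to\infty$. The Koebe estimate and (8) give
$$|\gamma(t)-a|\le4\pi\log\operatorname{Re}F(\gamma(t))\le4\pi C(\operatorname{Re}\gamma(t))^2.$$

Let $L$ be the union of $\gamma$ and the ray $a+(-\infty,0)$. This ray misses $\mathcal T_{R_0}$, so $L\cup\{\infty\}$ is a Jordan curve. Put $y=\max\{\operatorname{Re}z,\operatorname{Re}w\}$ and $H=4\pi Cy^2$. The two quadrants
$$\{\zeta:\operatorname{Re}\zeta\le y,\ \pm\operatorname{Im}(\zeta-a)>H\}$$
miss $L$. They lie on opposite sides of it, because a vertical line far to the left crosses $L$ exactly once.

If $|\operatorname{Im}(z-w)|>2H+4\pi$, then two different translates $L+2\pi ik$ separate $z$ from $w$. The connected set $T_R$ meets both, so $T=T^*+2\pi ik$ for two values of $k$. This is impossible. Hence $|z-w|\le y+2H+4\pi$, which is at most $y^3$ when $R$ is large. ∎

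We use the following result [RRRS, Definition 4.1, Theorem 4.2 and Proposition 2.3], stated for the restriction of $F$ to $\{\operatorname{Re}F>R\}$.

**Head-start theorem.** *Let $\chi\colon\mathbb R\to\mathbb R$ be continuous and increasing, with $\chi(t)>t$. Write $w\succ z$ if $\operatorname{Re}w>\chi(\operatorname{Re}z)$. Suppose that:*

1. *If $z,w\in T_R$ and $F(z),F(w)\in T'_R$ for tracts $T,T'$, then $w\succ z$ implies $F(w)\succ F(z)$.*
2. *If $z\ne w$, and for each $n\geq0$ the points $F^n(z),F^n(w)$ lie in $\mathcal T_R$ and in a common tract, then $F^n(w)\succ F^n(z)$ or $F^n(z)\succ F^n(w)$ for some $n$.*

*Then $f$ has the strong Eremenko property.*

### Proof of Theorem A(a)

Take $R$ large, and take $\chi$ with $\chi(t)=t^3$ for $t\ge2$.

For condition 1, let $x=\operatorname{Re}z$ and suppose $\operatorname{Re}w>x^3$. Then $|z-w|\ge x^3/2$, and $x$ is large because $R$ is large. Lemma 2 and (7) give
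$$\max\{\operatorname{Re}F(z),\operatorname{Re}F(w)\}\ge|F(z)-F(w)|^{1/3}\ge e^{x^3/180}>e^{3Cx^2}\ge(\operatorname{Re}F(z))^3.$$
So the maximum is $\operatorname{Re}F(w)$, and $F(w)\succ F(z)$.

Suppose that condition 2 fails for $z,w$. Put
$$d_n=|F^n(z)-F^n(w)|,\qquad y_n=\min\{\operatorname{Re}F^n(z),\operatorname{Re}F^n(w)\}.$$
The larger of the two real parts is at most $y_n^3$, so $d_n\le y_n^9$ by Lemma 2. By (7), $d_n\to\infty$ and $d_{n+1}\ge y_{n+1}e^{d_n/30}$ for large $n$. Applying (8) to the point with the smaller real part gives $y_{n+1}\le e^{C\phi(y_n)}$. Lemma 1 now yields $W\ne\emptyset$, a contradiction. ∎

### Proof of Theorem A(c)

Fix a tract $T$, let $G=(F|_T)^{-1}$, and put
$$V(t)=\{\zeta:\operatorname{Re}\zeta\ge t/(2C),\ |\zeta|\le t^3\}.$$
We claim that $G(V(E(t)))\subset V(t)$ for large $t$. Let $z$ belong to the left side. By (8),
$$C\phi(\operatorname{Re}z)\ge\phi(t)-\log(2C)\ge\phi(t)/2,$$
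so $\operatorname{Re}z\ge t/(2C)$ by (2). By (7) with $w=G(1)$ we have $|z|=O(\phi(t))$, so $|z|\le t^3$. This proves the claim.

Since $W$ is not dense and $E^{-1}(W)=W$, there is an interval $[a,b]$ disjoint from $W$, with $a<b$ and $a$ as large as we wish. For $t\in[a,b]$ the set
$$K(t)=\bigcap_{n\ge0}G^n\bigl(V(E^n(t))\bigr)$$
is a nested intersection of nonempty compact sets.

Suppose that $K(t)$ contains two points $z\ne w$. Put $y_n=E^n(t)$ and $d_n=|F^n(z)-F^n(w)|\le2y_n^3$. By (7), $d_n\to\infty$ and
$$d_{n+1}\ge C^{-1}y_{n+1}\sinh(d_n/8\pi)\ge y_{n+1}e^{d_n/30}$$
for large $n$. Lemma 1 gives $t\in W$, which is false. So $K(t)$ is a single point $\eta(t)\in T$.

The graph of $\eta$ is the intersection of the compact sets $\{(t,G^n(\zeta)):t\in[a,b],\ \zeta\in V(E^n(t))\}$. Hence $\eta$ is continuous. It is injective by (3). Thus $\exp\circ\,\eta$ parametrises an arc in $I(f)$. ∎

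## 4. Entire functions with a prescribed profile

A *profile* is a continuous function $h\colon[0,\infty)\to[10,\infty)$, tending to $\infty$, for which there are points $0=s_0<s_1<\cdots$ such that for every $k\geq0$:

- $(-1)^kh$ is nondecreasing and $2^{-k}$-Lipschitz on $[s_k,s_{k+1}]$;
- $\Delta_k:=|h(s_{k+1})-h(s_k)|\ge1$.

Note that $s_k\to\infty$. Let $\Sigma=\{\zeta:\operatorname{Re}\zeta>0,\ |\operatorname{Im}\zeta|<\pi/2\}$.

**Lemma 3.** *For every profile $h$ there is a proper embedding*
$$\Gamma\colon\overline\Sigma\to\{z:\operatorname{Re}z\ge8,\ 0<\operatorname{Im}z\le3\},$$
*quasiconformal on $\Sigma$, such that $\operatorname{Re}\Gamma(\zeta)=h(\operatorname{Re}\zeta)+O(1)$.*

*Proof.* A *chain* is a sequence of closed convex quadrilaterals $P_0,P_1,\dots$, each with two opposite sides marked as entry and exit. We require that $P_i\cap P_{i+1}$ is both the exit of $P_i$ and the entry of $P_{i+1}$, and that nonconsecutive quadrilaterals are disjoint.

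Cutting along diagonals, a chain gives a sense-preserving piecewise affine injection of $\Pi=[0,\infty)\times[0,1]$ that maps $[i,i+1]\times[0,1]$ onto $P_i$. This map is quasiconformal if the $P_i$ lie in finitely many similarity classes.

*Step 1: a chain following $h$.* Put $a_k=\lfloor h(s_k)\rfloor$, so that $(-1)^k(a_{k+1}-a_k)\ge1$. Row $k$ consists of $n_k=2^k|a_{k+1}-a_k|$ squares of side $2^{-k}$. They run from real part $a_k$ to real part $a_{k+1}$ in the band $2\cdot2^{-k}\le\operatorname{Im}z\le3\cdot2^{-k}$.

Row $k$ is followed by a turn made of two quadrilaterals. In the coordinates $z=a_{k+1}+2^{-k}((-1)^k\xi+i\eta)$, these are the convex hulls of consecutive segments in the list
$$[(0,2),(0,3)],\qquad[(1,\tfrac74),(2,\tfrac74)],\qquad[(0,\tfrac32),(0,1)].$$
The last segment is the entry of row $k+1$. The turn lies in $\xi\ge0$, $1\le\eta\le3$, so the rows and turns form a chain $(P_i)$. It has finitely many similarity classes. Let $\Gamma_1$ be the corresponding quasiconformal map of $\Pi$.

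*Step 2: timing.* Divide $[s_k,s_{k+1}]$ into $n_k+2$ consecutive intervals, on each of which $h$ varies by $\Delta_k/(n_k+2)$. Since $n_k+2\le2^{k+2}\Delta_k$, each interval has length at least $1/4$.

Match these intervals in order with the $n_k+2$ pieces of row $k$ and its turn. The values of $h$ on the $j$-th interval, and the real parts on the $j$-th piece, both equal
$$a_k+(a_{k+1}-a_k)\frac{j}{n_k+2}+O(1),$$
with an absolute constant. Let $[\tau_i,\tau_{i+1}]$ be the interval matched with $P_i$.

*Step 3: gates.* Put $p_i=\lfloor\tau_{i+1}-\tau_i\rfloor$. In the square $[i,i+1]\times[0,1]$ take the vertical segments of length $2^{-j}$ centred at $(i+\frac12\pm2^{-j-1},\frac12)$, for $0\le j\le p_i$. The convex hulls of neighbouring segments are $2p_i$ similar trapezia and one square.

Taken over all $i$, these form a chain, which defines a quasiconformal injection $\Gamma_2\colon\Pi\to\Pi$. It sends a block of $2p_i+1$ unit squares into $[i,i+1]\times[0,1]$.

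Let $\Gamma_3\colon\overline\Sigma\to\Pi$ map $[\tau_i,\tau_{i+1}]\times[-\pi/2,\pi/2]$ affinely onto this block, preserving both coordinate directions. It is quasiconformal because $1\le(2p_i+1)/(\tau_{i+1}-\tau_i)\le6$.

The composition $\Gamma=\Gamma_1\circ\Gamma_2\circ\Gamma_3$ satisfies the required estimate by Step 2. It is proper because $h\to\infty$. ∎

We use the one-tract case of Bishop's theorem [Bi, Theorem 1.1, with $\rho=1$].

**Bishop's theorem.** *Let $\Omega\subset\mathbb C$ be a Jordan domain whose boundary passes through $\infty$. Let $\sigma\colon\Omega\to\mathbb H$ be a conformal isomorphism with $\sigma^{-1}(w)\to\infty$ as $w\to\infty$. Then there are $f\in\mathcal B$ with $S(f)\subset\{|z|\le e\}$ and a quasiconformal homeomorphism $\psi$ of $\mathbb C$ such that*
$$f\circ\psi=e^\sigma\ \text{ on }\Omega_2:=\{\operatorname{Re}\sigma>2\},\qquad|f\circ\psi|\le e^2\ \text{ off }\Omega_2.\tag{9}$$

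The same statement holds if $\sigma$ is only quasiconformal. Indeed, the measurable Riemann mapping theorem gives a quasiconformal homeomorphism $\psi_1$ of $\mathbb C$ for which $\sigma\circ\psi_1^{-1}$ is conformal, and we apply the theorem to that map.

**Proposition 4.** *Let $h\ge t_0$ be a profile with $u\le2\phi(h(u))$ for all $u\geq0$, and put $g=\log h$. Then there is $f\in\mathcal B_\Theta$ of disjoint type with the following property. For every curve $\gamma$ in $J(f)$ there are constants $b_n$ and continuous real functions $u_n$ on the parameter interval of $\gamma$ such that*
$$u_n=\max\{g\circ u_{n+1},\,b_n\}\qquad(n\ge0).\tag{10}$$
*If $\gamma$ tends to $\infty$, then $u_0$ is unbounded. If $\gamma$ is nonconstant, then some $u_n$ is nonconstant.*

*Proof.* Apply Bishop's theorem to $\Omega=\exp\Gamma(\Sigma)$ and $\sigma=\sinh\circ(\exp\circ\,\Gamma)^{-1}$. Compose $\psi$ with an affine map, and $f$ with its inverse, so that $\psi(0)=0$ and $|\psi|>e^{100}$ on $\Omega$.

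By (9), $f$ maps $\{|z|\le e^{100}\}$ into $\{|z|\le e^2\}$. Hence $f$ is of disjoint type, and $J(f)\subset\psi(\Omega_2)$.

Let $\Psi$ be a lift of $\psi$ under $\exp$. It is a quasiconformal homeomorphism of $\mathbb C$ commuting with translation by $2\pi i$. The map $F=\sinh\circ\,\Gamma^{-1}\circ\Psi^{-1}$ sends $T=\Psi(\Gamma(\{\zeta\in\Sigma:\operatorname{Re}\sinh\zeta>2\}))$ homeomorphically onto $\{\operatorname{Re}w>2\}$. It satisfies $e^{F(z)}=f(e^z)$ on $T$, so it is conformal there. Moreover $\exp$ is injective on $T$, and $\operatorname{Re}z>100$ on $T$. Extend $F|_T$ periodically.

We claim that, with uniform constants,
$$\operatorname{Re}z\asymp|z|\asymp h(\log|F(z)|)\qquad(z\in T).\tag{11}$$
Write $z=\Psi(w)$ and $w=\Gamma(\zeta)$. Since $\operatorname{Re}\zeta=\log|F(z)|+O(1)$ and $h$ is 1-Lipschitz, Lemma 3 gives $\operatorname{Re}w\asymp h(\log|F(z)|)$. Hölder continuity of $\psi^{\pm1}$ at $\infty$ gives $\operatorname{Re}z\asymp\operatorname{Re}w$.

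By quasisymmetry, $|\Psi(w')-\Psi(w'')|$ is bounded for $|w'-w''|\le2\pi$, because $|\Psi(w'+2\pi i)-\Psi(w')|=2\pi$. Hence $|z|=O(|w|)=O(\operatorname{Re}w)$. This proves (11).

*Growth.* For $z\in T$ with $\operatorname{Re}z\geq t_0$, (11) and (2) give
$$\log\log|f(e^z)|\le\log|F(z)|\le2\phi\bigl(h(\log|F(z)|)\bigr)=O(\phi(\operatorname{Re}z)).$$
Since $f$ is bounded off $\exp T$, we have $f\in\mathcal B_\Theta$.

*The functions $u_n$.* Let $z_0$ be a continuous logarithm of $\gamma$, and put $z_n=F^n\circ z_0$. By connectedness, $z_n$ takes its values in a single translate $T+2\pi im_n$.

By (11), $|z_n|\asymp\max\{\operatorname{Re}z_n,|m_n|\}$. Put $b_n=\log^+|m_n|$ and $g_n=\max\{g,b_n\}$. Then, uniformly in $n$ and in the parameter,
$$\log|z_n|=g_n(\log|z_{n+1}|)+O(1).$$
Each $g_n$ is $\frac1{10}$-Lipschitz. Therefore
$$u_n=\lim_{k\to\infty}g_n\circ\dots\circ g_{n+k-1}(\log|z_{n+k}|)$$
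exists as a uniform limit. It satisfies (10), and $u_n=\log|z_n|+O(1)$ uniformly. In particular $u_0$ is unbounded if $\gamma\to\infty$.

Finally, suppose that every $u_n$ is constant. Take two parameters $t,t'$ and put $d_n=|z_n(t)-z_n(t')|$. By (11), the real parts of $z_n(t)$ and $z_n(t')$ are both comparable to $h(u_{n+1})$, and $d_n=O(h(u_{n+1}))$. Inequality (7), applied to $F-2\colon T\to\mathbb H$, then shows that $(d_n)$ is bounded. It also gives $d_n\ge2^nd_0$. Thus $d_0=0$, and $\gamma$ is constant. ∎

## 5. The counterexamples

Assume that $W\ne\emptyset$. One construction proves both (b) and (d).

Let $p$ be a continuous real function on an interval, and let $B$ be a nondegenerate compact interval. A *crossing of $B$ by $p$* is a compact interval $Q$ with $p(\partial Q)=\partial B$ and $p(\operatorname{int}Q)=\operatorname{int}B$. We use three elementary facts.

- A crossing exists whenever the range of $p$ contains $B$.
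- Distinct crossings have disjoint interiors. If the domain of $p$ is compact, there are only finitely many, by uniform continuity.
- If $B'$ is a crossing of $B$ by $p$, then every crossing of $B'$ by $\tilde p$ is a crossing of $B$ by $p\circ\tilde p$.

### Step 1: marked intervals

Fix $X\in W$ and put $X_n=E^n(X)$. Enumerate a finite or countable dense subset $D$ of $W\cap[X,X_1)$. For $x\in D$, let $(q_n)$ be a sequence as in the definition of $W$, and put
$$y_n=x_n\sqrt{q_n}\le x_n^{3/2}.$$
If $x$ is the $j$-th point of $D$, use (3) to choose $N(x)\ge j$ so large that for all $n\ge N(x)$:

- $q_n$ is defined and $q_n\ge4j$;
- $[x_n,y_n]\subset[X_n,X_{n+1})$;
- $[x_n,y_n]$ is disjoint from the corresponding intervals of the earlier points of $D$.

The *marked intervals*
$$U_n=U_n(x)=[\log x_n,\log y_n]\qquad(x\in D,\ n\ge N(x))$$
are pairwise disjoint and form a locally finite family. The numbers $q_n$ tend to $\infty$ along this family. By (1), (5) and (2),
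$$U_{n+1}=\bigl[\phi(x_n),\ \phi(x_n)+\tfrac12x_nq_n\bigr]\subset\bigl[\phi(x_n),\tfrac32\phi(x_n)\bigr]\subset\bigl[\phi(x_n),\phi(y_n)\bigr).\tag{12}$$

### Step 2: a monotone function

Start with the function that equals $X$ on $[0,\phi(X)]$ and $\phi^{-1}$ on $[\phi(X),\infty)$. For each $x\in D$ and $n\ge N(x)$, change it on $[\phi(x_n),\phi(y_n)]$ as follows. It increases affinely from $x_n$ to $y_n$ on $U_{n+1}$, and then stays equal to $y_n$.

The result $h_0$ is continuous and nondecreasing. Put $g_0=\log h_0$. Then $g_0$ maps $U_{n+1}$ homeomorphically onto $U_n$.

Let $\ell(u)$ be the Lipschitz constant of $h_0$ on $[u,\infty)$. The slope on $U_{n+1}$ is at most $2/\sqrt{q_n}$. By (2), $\phi^{-1}$ is $1/\omega(t)$-Lipschitz on $[\phi(t),\infty)$. Hence $\ell\le1$ and $\ell(u)\to0$ as $u\to\infty$.

### Step 3: folds

Let $B'\subset\operatorname{int}U_n$ be a nondegenerate compact interval. To *fold over $B'$* means to replace $h_0$ on $g_0^{-1}(B')\subset\operatorname{int}U_{n+1}$ by the map that sends the three thirds of this interval affinely onto $\exp B'$, going up, down and up. This multiplies the absolute value of the slope by 3.

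A *task* is a triple $(x,m,B)$, where $x\in D$, $m\ge N(x)$, and $B\subset\operatorname{int}U_m(x)$ is a nondegenerate compact interval with rational endpoints. List the tasks so that each occurs infinitely often, and treat them in turn.

Let $h$ be the current function, $g=\log h$, and let $(x,m,B)$ be the next task. Inductively, $h$ is 1-Lipschitz and has finitely many folds. So $g\colon U_{n+1}\to U_n$ is a homeomorphism for large $n$. The number $\nu\ge1$ of crossings of $B$ by $g^{n-m}|_{U_n}$ is therefore independent of $n$ for large $n$. These crossings lie in $\operatorname{int}U_n$ and have length at least $10^{n-m}|B|$.

Let $k$ be twice the sum of $\nu$ and the number of earlier folds. Choose $n$ in this range so large that

- $U_{n+1}$ lies to the right of all earlier folds;
- each of the $\nu$ crossings has length at least 1;
- $3\ell(\log x_{n+1})\le2^{-k}$.

Fold over each of the $\nu$ crossings. We say that the task has been *treated at level $n$*. Later steps change nothing on $U_{n+1}$ or to its left.

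From now on, $h$ denotes the limit function and $g=\log h$. We check that $h$ is a profile. It is 1-Lipschitz, and each fold creates two turning points. If the $j$-th turning point is created in the step above, then $j\le k$, and beyond that point $h$ has Lipschitz constant at most $3\ell(\log x_{n+1})\le2^{-j}$. Each interval of monotonicity contains a third of a fold, so $h$ varies by at least 1 on it.

We also have $u\le2\phi(h(u))$ for all $u$, and so $h\to\infty$. On $U_{n+1}$ this follows from $h\ge x_n$ and (12); elsewhere $u\le\phi(h(u))$. Finally, by construction,
$$g^{-1}(\operatorname{int}U_n)=\operatorname{int}U_{n+1}.\tag{13}$$
Let $f\in\mathcal B_\Theta$ be given by Proposition 4.

### Step 4: counting crossings

Let $(u_n)$ be continuous functions on a compact interval that satisfy (10). Suppose that the range of $u_m$ contains a nondegenerate compact interval $A_m$. We claim that there are intervals $A_n$, $n\geq m$, such that
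$$A_n\subset\operatorname{range}(u_n),\qquad A_{n+1}\text{ is a crossing of }A_n\text{ by }g.\tag{14}$$

Indeed, given $A_n$, we have $b_n\le\min A_n$. On a crossing $Q$ of $A_n$ by $u_n$, equation (10) and continuity therefore give $u_n=g\circ u_{n+1}$. So $g$ maps $u_{n+1}(Q)$ onto $A_n$, and we can choose $A_{n+1}\subset u_{n+1}(Q)$.

Since $b_j\le\min A_j$ for all $j\geq m$, we also have
$$u_m(t)=g^{n-m}(u_n(t))\quad\text{whenever }u_n(t)\in A_n.\tag{15}$$

**Lemma 5.** *The interior of the range of any $u_l$ is disjoint from every marked interval.*

*Proof.* Suppose not. After renumbering the sequence $(u_n)$, the range of $u_m$ contains a nondegenerate compact interval $A_m\subset\operatorname{int}U_m(x)$. Choose $A_n$ as in (14). By (13), $A_n\subset\operatorname{int}U_n(x)$.

Fix a task $(x,m,B)$ with $B\subset\operatorname{int}A_m$. Let $\nu_n$ be the number of crossings of $B$ by $g^{n-m}|_{A_n}$. Then $1\le\nu_n\le\nu_{n+1}$. By (14) and (15), $u_m$ has at least $\nu_n$ crossings of $B$. Hence $(\nu_n)$ is bounded.

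Now let $n$ be a level at which this task is treated. The map $g^{n-m}$ sends the endpoints of $A_n$ to the endpoints of $A_m$, which are outside $B$. So the endpoints of $A_n$ lie in none of the intervals over which we folded, and each has exactly one $g$-preimage. It follows that $A_{n+1}=g_0^{-1}(A_n)$.

Thus $A_{n+1}$ contains the whole fold over each of the $\nu_n$ crossings in $A_n$, and $\nu_{n+1}\ge3\nu_n$. This happens for infinitely many $n$, a contradiction. ∎

### Proof of Theorem A(b)

Suppose that $J(f)$ contains a curve to $\infty$. Then $u_0$ is unbounded above. So on some compact parameter interval, the range of $u_0$ contains a marked interval. This contradicts Lemma 5. ∎

### Proof of Theorem A(d)

Let $W$ be dense, so that $\bigcup_{l\geq0}E^l(D)$ is dense in $[X,\infty)$. Suppose that $J(f)$ contains an arc. Then some $u_m$ is nonconstant, and we obtain intervals $A_n\subset[\log X,\infty)$ as in (14).

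By Lemma 5, $\operatorname{int}A_n=g(\operatorname{int}A_{n+1})$ meets no marked interval. It also omits $\log X$. Wherever $h$ is not given by $\phi^{-1}$, the value of $g$ is $\log X$ or lies in a marked interval. Hence $h=\phi^{-1}$ on $A_{n+1}$, which means that
$$\exp A_{n+1}=E(\exp A_n)\qquad(n\ge m).$$

By density, the interior of $\exp A_m$ contains $x_l$ for some $x\in D$ and $l\geq0$. Then $\log x_{l+k}\in\operatorname{int}A_{m+k}$ for all $k\geq0$. For large $k$ this point lies in the marked interval $U_{l+k}(x)$, contradicting Lemma 5. ∎

## 6. Explicit criteria and two examples

### Proof of Theorem B

(i) Suppose that $x\in W$. By (5), and since $x_{n+1}\ge e^{x_n}$,
$$x_nq_n=\log q_{n+1}\le\log\omega(x_{n+1})=\Theta(x_{n+1})\,x_n\,\omega(x_n)\le x_n\Lambda_1(e^{x_n}).$$
Hence, for large $n$,
$$x_{n-1}\le\log q_n\le(\log x_n)^a=\phi(x_{n-1})^a=x_{n-1}^{a+o(1)}.$$
This is impossible.

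(ii) The hypothesis says that $\Theta(e^u)\,\omega(u)^\beta\ge c>0$ for large $u$. In particular $\omega\to\infty$. Take $u=\phi(t)$ and use $\omega(\phi(t))\le\omega(t)^{1+\Theta(t)}$. This gives
$$\log\omega(E(t))=\Theta(E(t))\,t\,\omega(t)\ge c\,t\,\omega(t)^{1-\beta-\beta\Theta(t)}.$$
So for every $x\ge t_0$, the numbers $p_n=\omega(x_n)^{(1-\beta)/2}$ satisfy (4). ∎

### Example 1: $W$ can be a single orbit, with $\liminf\Lambda_1=0$

Let $\Theta^*(t)=\exp(-\sqrt{\log\log t})$ on $[100,\infty)$. Let $(x_n)$ be the orbit of $100$ under the map $E$ associated with $\Theta^*$. Define
$$\Theta(t)=\max\Bigl\{\Theta^*(x_n)\frac{\log x_n}{\log t},\ \Theta^*(x_{n+1})\Bigr\}\qquad(x_n\le t\le x_{n+1}).$$
This function is admissible and agrees with $\Theta^*$ at each $x_n$. So $(x_n)$ is also an orbit for $\Theta$. By Theorem B(ii), applied to $\Theta^*$, this orbit lies in $W_\Theta$.

Let $(y_n)$ be the orbit, for $\Theta$, of a point $y\in(x_0,x_1)$. By (3), $x_n^5\le y_n$ and $y_n^5\le x_{n+1}$ for large $n$. Therefore
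$$\log\log y_n\le2y_{n-2}^2,\qquad\log\log x_{n+1}\ge x_{n-1}\ge y_{n-2}^5,$$
and so $\Theta^*(x_{n+1})\log y_n\to0$. Thus, for large $n$,
$$\log\omega(y_n)=\log\omega(x_n)\le x_{n-1}^2\le y_{n-1}^{2/5}.$$

If $y$ were in $W_\Theta$, then (5) would give $\log\omega(y_n)\ge y_{n-1}$. Hence $W_\Theta=\{x_0,x_1,\dots\}$. Moreover
$$\Lambda_1(y_n)=\log\omega(y_n)\cdot(\log y_n)^{-1+o(1)}\to0.$$
So $\mathcal B_\Theta$ contains a counterexample to the strong Eremenko conjecture although Brown's hypothesis fails. On the other hand, every function in this class has an arc of escaping points. The two thresholds in Theorem A are therefore different.

### Example 2: $\Lambda_1\to\infty$ is not sufficient

Take $t_0$ large, and define $b$ by $\frac12(\log t_0/t_0)^b=t_0^{-1/2}\log t_0$. Then $b$ is close to $1/2$. Put
$$\Theta(t)=\tfrac12\Bigl(\frac{\log t_0}{\log t}\Bigr)^b\quad(t_0\le t\le e^{t_0}),\qquad\Theta(e^x)=x^{-\Theta(x)}\log x\quad(x\ge t_0).$$
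The two formulas agree at $e^{t_0}$.

Let $\kappa(t)=\Theta(t)\log t-\log\log t$. On $[t_0,e^{t_0}]$ the function $\Theta$ is strictly decreasing. There $\kappa$ is strictly increasing, since $(1-b)\log t_0>2$. The identities
$$\Theta(e^x)=e^{-\kappa(x)},\qquad\kappa(e^x)=(x^{1-\Theta(x)}-1)\log x$$
extend both properties inductively to $[t_0,\infty)$. They also show that $\kappa\to\infty$ and $\Theta\to0$.

Thus $\Theta(t)\log t$ increases strictly to $\infty$, and $\Lambda_1(t)=\log\log t$ for $t\geq e^{t_0}$. All the printed hypotheses of [Br, Theorem 1.1] hold. Nevertheless, by Theorems B(i) and A(a), every $f\in\mathcal B_\Theta$ has the strong Eremenko property.

The discrepancy arises in the proof of [Br, Theorem 11.1]. That proof deduces $\Psi/\Theta\to0$, for an auxiliary function $\Psi$, from the bound $\Psi(t)=O((\log t)^{-\beta\Theta(\log t)})$ with $\beta=(1-\varepsilon)/M<1$. This step requires $\Lambda_\beta\to\infty$ rather than $\Lambda_1\to\infty$. Under that hypothesis Brown's conclusion is correct, and it is contained in Theorems A(d) and B(ii).
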